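\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}

\title{A short proof of regularity preservation in Kolmogorov equations under Lyapunov conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chak proved that the Feynman--Kac expectations of an It\^o equation inherit the
$C^p$ regularity of the data, and solve the Kolmogorov equation, if the drift
and the diffusion coefficient have local Lipschitz constants $o(\log V)$ and
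$o(\sqrt{\log V})$ for a Lyapunov function $V$. We give a short proof. On events
that do not depend on the initial value and have probability close to one, the
equation can be replaced by one with compactly supported coefficients. As a
result, no increments of derivative processes need to be estimated, and growth
conditions on the higher derivatives are needed only pointwise, not along line
segments.
\end{abstract}

\section{Introduction}

Let $T>0$, let $b:[0,T]\times\R^n\to\R^n$ and
$\sigma:[0,T]\times\R^n\to\R^{n\times d}$, and let $W$ be a standard Wiener
process on $\R^d$. For $s\in[0,T]$ and $x\in\R^n$, consider the stochastic
differential equation (SDE)
\begin{equation}\label{sde}
X_t^{s,x}=x+\int_0^t b(s+r,X_r^{s,x})\,dr+\int_0^t\sigma(s+r,X_r^{s,x})\,dW_r,
\qquad t\in[0,T-s].
\end{equation}
Its generator is $L=b\cdot\nabla+a:D^2$, where $a=\frac12\sigma\sigma^\top$.
Given $f,c:[0,T]\times\R^n\to\R$ and $g:\R^n\to\R$, put
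$\Lambda_t=\exp(-\int_0^t c(s+r,X_r^{s,x})\,dr)$ and
\begin{equation}\label{udef}
u(s,t,x)=\int_0^t f(s+r,X_r^{s,x})\Lambda_r\,dr+g(X_t^{s,x})\Lambda_t .
\end{equation}
We ask when the expectation of \eqref{udef} is as smooth in $x$ as the data.

Positive answers are classical for globally Lipschitz coefficients
\cite{Kr80,Kr99} and for monotone ones \cite{Ce}; see \cite{SK} for recent
weighted estimates in the Lipschitz case. Hairer, Hutzenthaler and Jentzen
\cite{HHJ} showed that even local H\"older continuity can fail for bounded smooth
coefficients. Chak \cite[Theorem~1.1]{Ch} found a sufficient condition in terms
of a Lyapunov function. The purpose of this paper is to give a short proof of
that theorem, in the following form.

\begin{theorem}\label{main}
Let $p\in\mathbb{N}_0$, and let $b,\sigma,f,c,g$ be Borel functions of class
$C^p$ in the space variable. Assume the following on $[0,T]\times\R^n$.
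\begin{itemize}
\item There are $V\in C^{1,2}$ and $C_0>0$ such that $V\ge1$, $V(t,x)\to\infty$
as $|x|\to\infty$ uniformly in $t$, and
\begin{equation}\label{lya}
(\partial_t+L)V\le C_0V.
\end{equation}
\item There is a Borel function $G\ge0$, continuous in space, which is
$o(\log V)$ uniformly in time, in the sense that
\begin{equation}\label{olog}
\text{for every }\varepsilon>0\text{ there is }C_\varepsilon>0\text{ with }
G\le\varepsilon\log V+C_\varepsilon,
\end{equation}
and which satisfies $c\ge-G$ and
\begin{equation}\label{lip}
\begin{aligned}
|b(t,x)-b(t,y)|&\le(G(t,x)+G(t,y))|x-y|,\\
|\sigma(t,x)-\sigma(t,y)|^2&\le(G(t,x)+G(t,y))|x-y|^2 .
\end{aligned}
\end{equation}
\item For every $k>0$ there is $C_k'>0$ such that
\begin{equation}\label{growth}
|\partial^\alpha h|\le C_k'V^{1/k}\qquad\text{for }
\begin{cases}
h\in\{f,c,g\},&0\le|\alpha|\le p,\\
h\in\{b,\sigma\},&2\le|\alpha|\le p.
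\end{cases}
\end{equation}
\end{itemize}
Then the following statements hold.
\begin{enumerate}[label=(\roman*)]
\item For every $s\in[0,T]$ and every stopping time $\tau\le T-s$, the function
$x\mapsto\E[u(s,\tau,x)]$ is of class $C^p$.
\item If $p\ge2$, then $v(t,x)=\E[u(t,T-t,x)]$ is locally Lipschitz in $t$, and
\begin{equation}\label{pde}
\partial_tv+a:D^2v+b\cdot\nabla v-cv+f=0
\end{equation}
almost everywhere on $[0,T]\times\R^n$.
\item If moreover $b,\sigma$ do not depend on $t$ and $f,c$ are jointly
continuous, then $v\in C^{1,2}([0,T]\times\R^n)$ and \eqref{pde} holds everywhere.
\end{enumerate}
\end{theorem}

Let us compare this with the statement in \cite{Ch}. The normalization $V\ge1$
is achieved by adding a constant to $V$, and \eqref{olog} is the form in which
$G=o(\log V)$ is used there (see the discussion after Assumption~1 in
\cite{Ch}). In place of \eqref{growth}, \cite{Ch} bounds the derivatives at all
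points $\lambda x+(1-\lambda)y$, $\lambda\in[0,1]$, by a multiple of
$(1+V(t,x)+V(t,y))^{1/k}$. We use only the case $x=y$.

The condition $c\ge-G$ needs a comment. No lower bound on $c$ is printed in
\cite[Theorem~1.1]{Ch}, but that theorem is deduced from \cite[Theorem~4.2]{Ch},
which assumes $c\ge0$. Some lower bound is necessary. Indeed, take $n=d=1$,
$b=f=G=0$, $\sigma=g=1$, $c=-x^4$ and $V=\exp(x^2/(1+2t))$. All the other
hypotheses hold, including those along segments. But Jensen's inequality gives
$\E[u(0,T,x)]\ge\E[\exp(T\zeta^4)]=\infty$, where
$\zeta=T^{-1}\int_0^T(x+W_r)\,dr$ is a nondegenerate Gaussian variable. Our
condition covers $c\ge0$ and, after a constant is added to $G$, every $c$ that is
bounded below.

The idea of the proof is as follows. One elementary estimate shows that the
solutions started in a given ball almost surely stay in a bounded set. Let
$\Omega_R$ be the event that they all stay in the ball of radius $R$. On
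$\Omega_R$ the data can be given compact support, and then $x\mapsto u(s,\tau,x)$
is $C^p$ with values in $L^1(\Omega)$ by the textbook theory. \emph{Since
$\Omega_R$ does not depend on $x$, multiplication by its indicator commutes with
differentiation.} Hence $\E[\one_{\Omega_R}u(s,\tau,x)]$ is $C^p$. To let
$R\to\infty$, we need only a second moment bound for the formal derivatives of
$u$ at a single initial point, and this comes from the same elementary estimate.

\subsection{Relation to earlier proofs}

The proof in \cite{Ch} estimates the increments in $x$ of the derivative
processes, order by order, with the stochastic Gr\"onwall inequality of
\cite{HHM21}. It then passes to the limit in the difference quotients of
\eqref{udef} and checks that the limits are continuous. For the equation in~(ii),
it proves locally uniform convergence of Euler approximations, for \eqref{sde}
and for an extended system, in order to apply the theory of \cite{Kr99}. These
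steps are not needed here. The only differentiability result that we quote,
Proposition~\ref{classical}, concerns data with bounded derivatives. It applies
equally to every truncation of the counterexamples in \cite{HHJ}, so it says
nothing about the behaviour at infinity on which the theorem depends.

Several of our ingredients are known. The existence of a jointly continuous
version of the solution is called strong completeness, and it can fail for
bounded smooth coefficients \cite{LS}. Li \cite[Section~9]{Li} used a form of it
to differentiate semigroups once; see also the appendix of \cite{EL}. This is the
closest precedent for our argument. The Jensen and Cauchy--Schwarz estimates in
Lemmas~\ref{lyalem} and~\ref{linear} follow \cite[Section~5]{Li} and
\cite{CHJ,HHM21,Ch}, and Lemma~\ref{complete} is a standard use of Kolmogorov's
criterion, as in \cite{Li,CHJ}. Almost surely $C^2$ solutions are constructed in
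\cite{HHM19} under Lyapunov conditions, for $C^3$ coefficients. Results on
pathwise smoothness generally ask for more than $C^p$ coefficients (see
\cite[Theorem~4.6.5]{Ku}). Localizing derivatives taken in $L^1$ is what lets us
keep the exact regularity $C^p$. Finally, \eqref{pde} is derived by the usual
combination of the Markov property and It\^o's formula, which \cite{Ch} uses
for~(iii). A stopping argument makes it work for coefficients that are only
measurable in time. We do not treat the results of \cite{Ch} on numerical
approximation.

Section~\ref{prelim} fixes notation and states the quoted results.
Section~\ref{moments} contains the moment estimates, and Section~\ref{kolm}
proves Theorem~\ref{main}. Section~\ref{alt}, which is not needed for that proof,
replaces \eqref{lip} by a pointwise gradient bound.

\section{Notation and preliminaries}\label{prelim}

We work on a filtered probability space $(\Omega,\F,(\F_t),\P)$ satisfying the
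usual conditions, on which $W$ is an $(\F_t)$-Wiener process. The symbol
$|\cdot|$ denotes the Euclidean norm of a vector or matrix, $B_R$ is the closed
ball of radius $R$ about the origin, and $C$ is a constant that may vary between
occurrences. When $(s,x)$ is understood, we write $X=X^{s,x}$ and
\[
h_t=h(s+t,X_t)
\]
for any function $h$ on $[0,T]\times\R^n$. We regard $g$ as such a function,
constant in time.

The hypotheses of Theorem~\ref{main} are assumed from now on. They imply that
$G$, the data, and the spatial derivatives of the data up to order $p$ are
bounded on each set $[0,T]\times B_R$. This is immediate except for $b$ and
$\sigma$ themselves when they are discontinuous in time, a case covered by
Lemma~\ref{locbd}. In particular $b,\sigma$ are locally Lipschitz in space,
uniformly in time. By Khasminskii's test \cite[Theorem~3.5]{Kh}, \eqref{sde} has
a unique strong solution on $[0,T-s]$. It has the usual Markov property: given
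$\F_\delta$, the process $X^{s,x}_{\delta+\cdot}$ has the law of
$X^{s+\delta,y}$ with $y=X^{s,x}_\delta$.

For $1\le|\alpha|\le p$, let $Y^\alpha$ solve the equation obtained by applying
$\partial_x^\alpha$ formally to \eqref{sde}:
\begin{equation}\label{var}
dY^\alpha_t=\big((Y^\alpha_t\cdot\nabla)b(s+t,X_t)+P^\alpha_t\big)dt
+\big((Y^\alpha_t\cdot\nabla)\sigma(s+t,X_t)+Q^\alpha_t\big)dW_t,
\end{equation}
with $Y_0^\alpha=\partial^\alpha x$. Here $P^\alpha=0$ and $Q^\alpha=0$ if
$|\alpha|=1$. Otherwise their entries are polynomials in the entries of
$(\partial^\beta b)_t$ and $(\partial^\beta\sigma)_t$ with
$2\le|\beta|\le|\alpha|$, and of $Y_t^{\beta}$ with $1\le|\beta|<|\alpha|$. Taken
in order of increasing $|\alpha|$, these are linear equations with pathwise
bounded coefficients, so they have unique continuous solutions.

Similarly, let $u^\alpha(s,t,x)$ be the result of applying $\partial_x^\alpha$
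formally to \eqref{udef} and writing $Y^\beta$ for $\partial^\beta X$. Thus
$u^0=u$, and for $|\alpha|=1$,
\[
u^\alpha(s,t,x)=\int_0^t\big(Y^\alpha_r\cdot(\nabla f)_r-f_rA_r\big)\Lambda_r\,dr
+\big(Y^\alpha_t\cdot(\nabla g)_t-g_tA_t\big)\Lambda_t,
\]
where $A_t=\int_0^tY^\alpha_r\cdot(\nabla c)_r\,dr$. In general, $u^\alpha$ is
built by finitely many sums, products and time integrals from the processes
\begin{equation}\label{blocks}
\Lambda_t,\qquad Y_t^\beta\quad(1\le|\beta|\le|\alpha|),\qquad
(\partial^\beta h)_t\quad(h\in\{f,c,g\},\ |\beta|\le|\alpha|).
\end{equation}
These definitions do not assert that anything is differentiable.

We quote two standard results. The first is from \cite[Sections~2.7
and~2.8]{Kr80}; see in particular Theorem~2.8.4 there.

\begin{prop}\label{classical}
Let $p\ge1$. Suppose that $b,\sigma,f,c,g$ are Borel, of class $C^p$ in space,
and bounded together with their spatial derivatives up to order $p$. Fix
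$s\in[0,T]$, $q\in[1,\infty)$ and a stopping time $\tau\le T-s$. Then
$x\mapsto X^{s,x}$ is a $C^p$ map from $\R^n$ to $L^q(\Omega;C([0,T-s];\R^n))$
with partial derivatives $Y^\alpha$, and $x\mapsto u(s,\tau,x)$ is a $C^p$ map
from $\R^n$ to $L^q(\Omega)$ with partial derivatives $u^\alpha(s,\tau,x)$.
\end{prop}

The assertion about $u$ follows from the one about $X$ by the rules of
\cite[Section~2.7]{Kr80} for differentiating compositions, products and time
integrals. The second result is Kolmogorov's criterion \cite[Theorem~I.2.1]{RY}.

\begin{prop}\label{kc}
Let $(\xi(x))_{x\in B_N}$ be a random field with values in a separable Banach
space, such that $\E\|\xi(x)-\xi(y)\|^{n+1}\le M|x-y|^{n+1}$ for all
$x,y\in B_N$. Then $\xi$ has a continuous version, and this version satisfies
$\E\max_{x\in B_N}\|\xi(x)-\xi(0)\|^{n+1}\le C(n,N)M$.
\end{prop}

\section{Moment estimates}\label{moments}

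\begin{definition}
A progressively measurable process $(\xi_t)_{t\in[0,T-s]}$ depending on $(s,x)$
is \emph{moderate} if, for all $q\ge1$ and $N>0$, the moments $\E|\xi_\theta|^q$
are bounded uniformly over $s\in[0,T]$, $x\in B_N$ and stopping times
$\theta\le T-s$.
\end{definition}

By H\"older's inequality and Fubini's theorem, sums, products and time integrals
of moderate processes are moderate.

\begin{lemma}\label{lyalem}
The process $\exp(\int_0^tG_r\,dr)$ is moderate. So is $(\partial^\alpha h)_t$
for every pair $(h,\alpha)$ in \eqref{growth}.
\end{lemma}

\begin{proof}
By It\^o's formula and \eqref{lya}, $e^{-C_0t}V_t$ is a positive local
supermartingale. Hence $\E V_\theta\le e^{C_0T}V(s,x)$ for every stopping time
$\theta\le T-s$. The second claim now follows from \eqref{growth} with $k=q$. For
the first, use \eqref{olog} with $\varepsilon=1/(qT)$, and set $V_t=1$ for
$t>T-s$. Jensen's inequality gives
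\[
\exp\Big(q\int_0^\theta G_t\,dt\Big)
\le e^{qTC_\varepsilon}\exp\Big(\frac1T\int_0^T\log V_t\,dt\Big)
\le\frac{e^{qTC_\varepsilon}}{T}\int_0^TV_t\,dt,
\]
and it remains to take expectations.
\end{proof}

\begin{lemma}\label{linear}
Let $dZ_t=\mu_t\,dt+\nu_t\,dW_t$ on $[0,S]$, with $Z_0\in\R^n$ deterministic.
Suppose that
\[
|\mu_t|\le\gamma_t|Z_t|+\eta_t,\qquad|\nu_t|^2\le\gamma_t|Z_t|^2+\eta_t^2,
\]
where $\gamma,\eta\ge0$ are progressively measurable and pathwise bounded. Let
$q\ge1$ and $K=q(2q+1)$. Then for every stopping time $\theta\le S$,
\[
\big(\E|Z_\theta|^q\big)^2\le
\E\Big[e^{K\int_0^S(1+\gamma_t)dt}\Big]
\Big(|Z_0|^{2q}+K\,\E\int_0^S\eta_t^{2q}\,dt\Big).
\]
\end{lemma}

\begin{proof}
By It\^o's formula and Young's inequality, the drift of $|Z_t|^{2q}$ is at most
\[
2q|Z_t|^{2q-1}|\mu_t|+q(2q-1)|Z_t|^{2q-2}|\nu_t|^2
\le K(1+\gamma_t)|Z_t|^{2q}+K\eta_t^{2q}.
\]
So with $\Gamma_t=\exp(K\int_0^t(1+\gamma_r)\,dr)\ge1$, the drift of
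$|Z_t|^{2q}/\Gamma_t$ is at most $K\eta_t^{2q}$. Localization and Fatou's lemma
give $\E[|Z_\theta|^{2q}/\Gamma_\theta]\le|Z_0|^{2q}+K\E\int_0^S\eta_t^{2q}\,dt$.
Finally,
$(\E|Z_\theta|^q)^2\le\E[\Gamma_S]\,\E[|Z_\theta|^{2q}/\Gamma_\theta]$ by the
Cauchy--Schwarz inequality.
\end{proof}

We apply this lemma twice, first to the difference of two solutions and then to
\eqref{var}.

\begin{lemma}\label{complete}
For each $s$, the field $X^{s,x}_t$ has a version that is continuous in $(t,x)$.
\end{lemma}

\begin{proof}
Let $x,y\in B_N$ and $Z=X^{s,x}-X^{s,y}$. By \eqref{lip}, Lemma~\ref{linear}
applies with $\eta=0$ and $\gamma_t=G(s+t,X_t^{s,x})+G(s+t,X_t^{s,y})$. Together
with Lemma~\ref{lyalem}, it gives $\E|Z_\theta|^{n+2}\le C|x-y|^{n+2}$ for all
stopping times $\theta\le T-s$. Stopping when $|Z|$ first reaches $\lambda>0$, we
get
\[
\P\Big(\sup_t|Z_t|\ge\lambda\Big)\le1\wedge C\big(|x-y|/\lambda\big)^{n+2}.
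\]
Integration against $\lambda^n\,d\lambda$ yields
$\E\sup_t|Z_t|^{n+1}\le C|x-y|^{n+1}$. Now apply Proposition~\ref{kc} in the
space $C([0,T-s];\R^n)$, for each $N\in\mathbb{N}$.
\end{proof}

\begin{lemma}\label{moderate}
The processes $Y^\alpha$, $1\le|\alpha|\le p$, and $u^\alpha$,
$0\le|\alpha|\le p$, are moderate.
\end{lemma}

\begin{proof}
If $p\ge1$, letting $y\to x$ in \eqref{lip} shows that
\begin{equation}\label{grad}
|(z\cdot\nabla)b|\le2G|z|,\qquad|(z\cdot\nabla)\sigma|^2\le2G|z|^2,
\qquad z\in\R^n.
\end{equation}
Thus Lemma~\ref{linear} applies to \eqref{var} with $\gamma_t=4G_t$ and
$\eta=|P^\alpha|+2|Q^\alpha|$. We use induction on $|\alpha|$. The process $\eta$
is moderate by Lemma~\ref{lyalem} and the induction hypothesis (it vanishes if
$|\alpha|=1$). So Lemmas~\ref{lyalem} and~\ref{linear} show that $Y^\alpha$ is
moderate. Since $0<\Lambda_t\le\exp(\int_0^tG_r\,dr)$, all the processes in
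\eqref{blocks} are moderate, and hence so is $u^\alpha$.
\end{proof}

\begin{remark}
(a) The proof of Lemma~\ref{lyalem} treats each $q$ separately. One may therefore
use a different Lyapunov function for each $k$ in \eqref{growth}, as is also
allowed in \cite{Ch}.

(b) That $V\to\infty$ \emph{uniformly} in $t$ was used only to exclude explosion,
and under \eqref{lip} divergence for each $t$ is enough. Indeed, the proof of
Lemma~\ref{lyalem} applies to the local solution stopped on leaving $B_R$. Apply
Lemma~\ref{linear} to this stopped solution, with
$\gamma_t=2G_t+2G(s+t,0)$ before the exit time, $\gamma_t=0$ afterwards, and a
large constant $\eta$. Its first moment is then bounded independently of $R$, so
the exit probability is $O(1/R)$.
\end{remark}

\section{Kolmogorov equations}\label{kolm}

\subsection{Differentiability in space}

The following theorem contains Theorem~\ref{main}(i).

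\begin{theorem}\label{space}
For every $s\in[0,T]$ and every stopping time $\tau\le T-s$, the function
$x\mapsto\E[u(s,\tau,x)]$ is of class $C^p$, and
\begin{equation}\label{formula}
\partial_x^\alpha\E[u(s,\tau,x)]=\E[u^\alpha(s,\tau,x)],\qquad|\alpha|\le p.
\end{equation}
These derivatives are bounded on balls, uniformly in $s$ and $\tau$.
\end{theorem}

\begin{proof}
Fix $s$, $\tau$ and $N$, take the version of $X$ from Lemma~\ref{complete}, and
put
\[
\Omega_R=\big\{|X_t^{s,x}|\le R\text{ for all }t\in[0,T-s],\ x\in B_N\big\},
\qquad w_R(x)=\E[\one_{\Omega_R}u(s,\tau,x)].
\]
A continuous function on a compact set is bounded, so $\P(\Omega_R)\to1$ as
$R\to\infty$. We claim that $w_R$ is $C^p$ in the interior of $B_N$, with
\begin{equation}\label{wR}
\partial^\alpha w_R(x)=\E[\one_{\Omega_R}u^\alpha(s,\tau,x)].
\end{equation}

For $p=0$ this is dominated convergence. For $p\ge1$, multiply $b,\sigma,f,c,g$
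by a function in $C_c^\infty(\R^n)$ that equals $1$ near $B_R$. Denote the
processes associated with these truncated data by $\tilde X$, $\tilde Y^\alpha$
and $\tilde u^\alpha$. By uniqueness for \eqref{sde} and \eqref{var}, they agree
with $X$, $Y^\alpha$ and $u^\alpha$ until $X$ leaves $B_R$. In particular, for
each $x\in B_N$,
\[
\one_{\Omega_R}u^\alpha(s,\tau,x)=\one_{\Omega_R}\tilde u^\alpha(s,\tau,x)
\quad\text{almost surely}.
\]
By Proposition~\ref{classical}, $x\mapsto\tilde u(s,\tau,x)$ is $C^p$ with values
in $L^1(\Omega)$, with derivatives $\tilde u^\alpha(s,\tau,x)$. Composing it with
the bounded linear functional $\xi\mapsto\E[\one_{\Omega_R}\xi]$, which does not
depend on $x$, proves the claim.

By \eqref{wR}, the Cauchy--Schwarz inequality and Lemma~\ref{moderate},
\[
\big|\E[u^\alpha(s,\tau,x)]-\partial^\alpha w_R(x)\big|
\le\P(\Omega\setminus\Omega_R)^{1/2}\big(\E|u^\alpha(s,\tau,x)|^2\big)^{1/2}
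\longrightarrow0,
\]
uniformly in the interior of $B_N$. So $w_R$ converges uniformly together with
its derivatives up to order $p$. Its limit $\E[u(s,\tau,\cdot)]$ is therefore
$C^p$ and satisfies \eqref{formula}. The last assertion follows from
\eqref{formula} and Lemma~\ref{moderate}.
\end{proof}

\subsection{Almost everywhere and classical solutions}

Let $p\ge2$. By Theorem~\ref{space}, $v(t,\cdot)\in C^2$ for every $t$, and $v$,
$\nabla v$, $D^2v$ are bounded on each set $[0,T]\times B_N$.

\begin{proof}[Proof of Theorem~\ref{main}(ii)]
Let $x\in B_N$ and $0\le s<t\le T$, with $\delta=t-s\le1$. Constants below do not
depend on $s$, $t$ or $x\in B_N$. Write $X=X^{s,x}$ and
\[
\theta=\delta\wedge\inf\{r\ge0:|X_r-x|\ge\delta^{1/4}\}.
\]
Up to time $\theta$, $X$ stays in $B_{N+1}$, where the data are bounded. The
Burkholder--Davis--Gundy inequality gives $\E|X_\theta-x|^{16}\le C\delta^8$, and
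so
\begin{equation}\label{exit}
\P(\theta<\delta)\le C\delta^4 .
\end{equation}
Consider the random variable
\[
\xi=\int_0^\theta f_r\Lambda_r\,dr+\Lambda_\theta\,v(t,X_\theta),
\qquad|\xi|\le C.
\]
By the Markov property at time $\delta$, we have
$\E[u(s,T-s,x)\,|\,\F_\delta]=\xi$ on the event $\{\theta=\delta\}\in\F_\delta$.
Hence, by the Cauchy--Schwarz inequality, Lemma~\ref{moderate} and \eqref{exit},
\[
|v(s,x)-\E\xi|=\big|\E\big[\one_{\{\theta<\delta\}}(u(s,T-s,x)-\xi)\big]\big|
\le C\delta^2 .
\]
We compute $\E\xi$ by It\^o's formula for the $C^2$ function $v(t,\cdot)$, with
$t$ held fixed. Setting
\[
H(r,y)=a(r,y):D^2v(t,y)+b(r,y)\cdot\nabla v(t,y)-c(r,y)v(t,y)+f(r,y),
\]
we obtain
\begin{equation}\label{step}
v(s,x)-v(t,x)=\E\int_0^\theta\Lambda_rH(s+r,X_r)\,dr+O(\delta^2).
\end{equation}
The integrand is bounded by $C$, so $v$ is Lipschitz in time, uniformly on $B_N$.
In particular $v$ is jointly continuous, and its derivatives are Borel.

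Now fix $(t,x)$ with $t>0$ and let $s\uparrow t$. The functions $a,b,c,f$ are
locally Lipschitz in space uniformly in time, and $v(t,\cdot)\in C^2$. Thus
$H(r,\cdot)$ is continuous at $x$, uniformly in $r$. For $r\le\theta$ we have
$|X_r-x|\le\delta^{1/4}$ and $|\Lambda_r-1|\le C\delta$. So \eqref{exit} and
\eqref{step} give
\[
\frac{v(s,x)-v(t,x)}{t-s}=\frac1{t-s}\int_s^tH(r,x)\,dr+o(1).
\]
The right-hand side tends to $H(t,x)$ whenever $t$ is a Lebesgue point of
$r\mapsto(a,b,c,f)(r,x)$. The left-hand side tends to $-\partial_tv(t,x)$
whenever the Lipschitz function $v(\cdot,x)$ is differentiable at $t$. Hence, for
every $x$, \eqref{pde} holds for almost every $t$. Fubini's theorem completes the
proof.
\end{proof}

Since $v(\cdot,x)$ is Lipschitz and $v(T,\cdot)=g$, we have also shown that
\begin{equation}\label{integral}
v(s,x)=g(x)+\int_s^T(Lv-cv+f)(t,x)\,dt
\qquad\text{for all }(s,x)\in[0,T]\times\R^n.
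\end{equation}

\begin{proof}[Proof of Theorem~\ref{main}(iii)]
It suffices to show that $\partial_x^\alpha v$ is jointly continuous for
$|\alpha|\le2$, since the integrand in \eqref{integral} is then continuous.

As $b,\sigma$ do not depend on time, the process
$\mathbf{Y}^x=(X,(Y^\beta)_{1\le|\beta|\le2})$ does not depend on $s$, and we may
regard it as defined on $[0,T]$. The map $x\mapsto\mathbf{Y}^x$ is continuous in
probability for the uniform norm on paths. Indeed, on $\Omega_R$ it agrees for
$x\in B_N$ with its truncated counterpart, which is continuous by
Proposition~\ref{classical}. After a shift of the integration variables,
\[
u(s,T-s,x)=\int_s^Tf(t,X_{t-s})e^{-\int_s^tc(r,X_{r-s})dr}\,dt
+g(X_{T-s})e^{-\int_s^Tc(r,X_{r-s})dr}.
\]
In this expression and in its formal derivatives, $s$ occurs only in limits of
integration and in the time argument of the continuous path $\mathbf{Y}^x$. The
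spatial derivatives of $f,c,g$ are locally bounded and continuous in space. By
dominated convergence, $u^\alpha(s,T-s,x)$ is therefore a continuous function of
the pair $(s,\mathbf{Y}^x)$. So it is continuous in probability in $(s,x)$. It is
also locally bounded in $L^2$ by Lemma~\ref{moderate}. Hence its expectation,
which is $\partial_x^\alpha v(s,x)$ by \eqref{formula}, is continuous.
\end{proof}

\section{Alternative assumptions}\label{alt}

Section~5 of \cite{Ch} replaces \eqref{lip} by a pointwise gradient bound, for
time-independent coefficients whose derivatives up to order $p$ are locally
Lipschitz. The proof above gives this variant without those two restrictions.
The additional step is Li's argument for strong completeness
\cite[Sections~3 and~4]{Li}.

\begin{theorem}
If $p\ge1$, then Theorem~\ref{main} remains true with \eqref{lip} replaced by
$\sum_i(|\partial_ib|+|\partial_i\sigma|^2)\le G$.
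\end{theorem}

\begin{proof}
The new hypothesis implies \eqref{grad} and local Lipschitz continuity, uniformly
in time. So only Lemma~\ref{complete} is affected. For $p\ge1$, that lemma served
only to produce events $\Omega_R$ with $\P(\Omega_R)\to1$ such that, for each
$x\in B_N$, $X^{s,x}$ stays in $B_R$ almost surely on $\Omega_R$. We construct
such events directly.

Let $R>N$. The truncated solution $\tilde X$ has globally Lipschitz coefficients,
so it has a jointly continuous version by the proof of Lemma~\ref{complete} with
constant $\gamma$. Put
\[
\rho=(T-s)\wedge\inf\Big\{t:\max_{x\in B_N}|\tilde X_t^{s,x}|\ge R\Big\},
\qquad\Omega_R=\{\rho=T-s\}.
\]
For each $x\in B_N$ we have $\tilde X=X$ and $\tilde Y^\alpha=Y^\alpha$ up to
time $\rho$. By Proposition~\ref{classical} and Lemma~\ref{moderate}, the map
$x\mapsto\tilde X^{s,x}_\rho\in L^{n+1}(\Omega;\R^n)$ is $C^1$, and its derivative
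is bounded on $B_N$ independently of $R$. The mean value inequality and
Proposition~\ref{kc} give
$\E\max_{x\in B_N}|\tilde X_\rho^{s,x}-\tilde X_\rho^{s,0}|\le C$, with $C$
independent of $R$. On $\{\rho<T-s\}$, some $x\in B_N$ has
$|\tilde X_\rho^{s,x}|=R$. Therefore
\[
\P(\Omega\setminus\Omega_R)\le\P\Big(\sup_t|X_t^{s,0}|\ge R/2\Big)+2C/R
\longrightarrow0.\qedhere
\]
\end{proof}

\appendix
\section{An auxiliary result}

Theorem~\ref{main} does not assume that $b$ and $\sigma$ are bounded in time. The
next lemma shows that this follows from the other hypotheses.

\begin{lemma}\label{locbd}
The coefficients $b$ and $\sigma$ are bounded on each set $[0,T]\times B_R$.
\end{lemma}

\begin{proof}
By \eqref{olog} and \eqref{lip}, $b$ and $\sigma$ are locally Lipschitz in space,
uniformly in time. So it suffices to bound $m(t)=|b(t,0)|+|\sigma(t,0)|^2$.
Suppose that $m(t_k)\to\infty$. Along a subsequence, $t_k\to t_*$ and
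\[
\frac{b(t_k,x)}{m(t_k)}\to b_*,\qquad
\frac{\sigma(t_k,x)}{\sqrt{m(t_k)}}\to\sigma_*,\qquad|b_*|+|\sigma_*|^2=1,
\]
first for $x=0$ and then, by the Lipschitz bound, for every $x$ with the same
limits. Divide \eqref{lya} at $(t_k,x)$ by $m(t_k)$ and let $k\to\infty$. The
function $w=V(t_*,\cdot)$ then satisfies
$b_*\cdot\nabla w+\frac12\sigma_*\sigma_*^\top:D^2w\le0$. Hence
$w(b_*r+\sigma_*W_r)$, $r\ge0$, is a positive local supermartingale, and its
expectation is at most $w(0)$. This is impossible, because
$|b_*r+\sigma_*W_r|\to\infty$ in probability as $r\to\infty$, and $w$ tends to
infinity at infinity.
\end{proof}

\end{document}
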